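\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\Var}{Var}

\title{Weak Ties Make Every Hedonic Game Probably Stable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A partition of players into groups is probably stable (PAC stable) if a random coalition is unlikely to want to leave it. With unrestricted preferences and sampling distributions, such partitions are guaranteed only when the interaction network is a forest. We show that the obstruction comes from strong ties, that is, from pairs of players who are often sampled together. We define the tie strength $\kappa$ of a distribution over coalitions of size at most $k$, and prove that if $\kappa\log k\to0$, then \emph{every} hedonic game on \emph{every} network has a partition that is blocked with vanishing probability. This condition is sharp, including the logarithm. For bounded $k$, ties of arbitrary strength are harmless if they follow a forest. As an application, on every network of average degree $d$, one partition resists all but a vanishing fraction of the connected coalitions of each size up to $\frac14\log d$; this can fail below size $5\log d$. Such partitions can be inferred from polynomially many ordinal samples without knowing the network, although computing them is PPAD-hard.
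\end{abstract}

\section{Introduction}
The organizers of a large hackathon need to split the participants into teams. They know that somebody will be unhappy; what they hope for is that a group of people who happen to meet over coffee will rarely \emph{all} prefer working together to staying where they are. Three close friends can frustrate even this hope: if each wants to pair up with the next, then one of their three pairs always has a reason to defect. Can the organizers do better when participants have many acquaintances, and no pair is inseparable?

Such problems are modeled as \emph{hedonic games}, in which each player ranks the coalitions that contain her. A partition is \emph{core stable} if no coalition blocks it, and \emph{PAC stable} if a coalition drawn from a distribution $\cD$ is unlikely to block it (Sliwinski and Zick 2017). Positive results in this area usually restrict either the preferences, or the \emph{interaction network} whose connected sets are the feasible coalitions. Igarashi, Sliwinski, and Zick (2019) allow arbitrary preferences; they show that PAC stable outcomes can be learned on forests, and that one cycle rules this out. They ask what happens in intermediate cases. The question matters because social networks are far from being forests, and preferences are seldom known to follow a particular model.

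\medskip\noindent{\bf Our contribution}
We show that neither preferences nor the network need to be restricted; a condition on how often \emph{pairs} of players are sampled together is enough. We measure this by the \emph{tie strength} $\kappa(\cD)$, which for $n$ players is at most $n\max_{i\ne j}\Pr_{S\sim\cD}[i,j\in S]$. Consider all hedonic games, and all distributions of tie strength at most $t$ over coalitions of size at most $k$. Let $\eps^*(t,k)$ be the supremum, over these instances, of the blocking probability of the best partition. Our main result (Theorems~\ref{thm:main} and~\ref{thm:tight}) is that for an absolute constant $c>0$, whenever $t\log k$ is sufficiently small,
\[
\frac{t\log k}{20}\ \le\ \eps^*(t,k)\ \le\ 2^{-c\sqrt{\log(1/(t\log k))}}.
\]
Moreover, $\eps^*(t,k)\to0$ if and only if $t\log k\to0$. The bounds do not depend on the number of players.

We then combine weak ties with forests. For coalitions of bounded size, it suffices that ties be weak \emph{outside some forest}, and no graph with a cycle can play this role (Theorem~\ref{thm:forest}). Next, we derive a purely structural statement: on any network of large average degree, and for any preferences, some partition resists almost all small connected coalitions (Theorem~\ref{thm:degree}). Finally, a single algorithm finds all of these outcomes from polynomially many samples, using only ordinal information (Theorem~\ref{thm:learn}). It does not run in polynomial time, and we show that the task is PPAD-hard (Theorem~\ref{thm:hard}).

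\medskip\noindent{\bf Related work}
Demange (2004) shows that games on forests have non-empty cores; Boros, Gurvich, and Vasin (1997) characterize the coalition families that guarantee a non-empty core as the normal hypergraphs. Jha and Zick (2020) relate PAC stabilizability to finding a partition consistent with the sample. Closest to our question, Fioravanti et al.\ (2023a; 2023b) restrict the sampling distribution, and obtain positive results for $\mathcal W$-games, simple fractional games and anonymous games. Their distributions are close to uniform over all subsets of players, and do not have weak ties in our sense. Approximate cores of large games are known to exist when players fall into few types, or few approximate types (Shubik and Wooders 1983; Kovalenkov and Wooders 2003); we make no such assumption.

We follow the strategy of rounding a fractional stable outcome (Scarf 1967; Aharoni and Fleiner 2003), which Nguyen and Vohra (2018) use to obtain stability by changing capacities. Fractional matchings with small codegrees and \emph{bounded} edge sizes can be rounded almost without loss (Pippenger and Spencer 1989; Kahn 1996). To allow unbounded sizes and reach the sharp condition, we use a different fractional solution, and round it with a variant of the weight process of Martinsson (2025), who developed it for triangle-free degenerate graphs. Our hardness result is a short reduction from a theorem of Cs\'aji (2026).

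\section{Preliminaries}
We write $\log$ for the base $2$ logarithm. A \emph{hedonic game} consists of a set $N$ of $n\ge2$ players and, for each $i\in N$, a complete and transitive preference over the coalitions containing $i$. We fix a linear order $\ge_i$ that refines this preference. Given a partition $\pi$, let $\pi(i)$ be the part containing $i$. A coalition $S$ \emph{blocks} $\pi$ if each $i\in S$ strictly prefers $S$ to $\pi(i)$; in particular, $S$ does not block if $\pi(i)\ge_iS$ for some $i\in S$.

A coalition is \emph{attractive} if all of its members strictly prefer it to being alone; thus it has at least two members. A \emph{matching} is a family of disjoint coalitions, which we view as a partition by leaving the other players alone. A matching of attractive coalitions is individually rational, and only attractive coalitions can block it.

\subsection{Interaction Networks and PAC Stability}
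As in Igarashi, Sliwinski, and Zick (2019), a game is \emph{on a network} $G$ if players strictly prefer being alone to any coalition that is disconnected in $G$. Attractive coalitions are then connected. Hence the partitions in our positive results are feasible for the network, whatever it is.

A distribution $\cD$ over coalitions has \emph{rank} $k$ if all coalitions in its support have size at most $k$; we always take $k\ge2$. A partition is \emph{$\eps$-PAC stable} if $S\sim\cD$ blocks it with probability less than $\eps$. Given a game, $\cA$ denotes the family of attractive coalitions in the support of $\cD$. We call $\cD$ \emph{universally $\eps$-stabilizable} if, for every hedonic game on $N$, some matching in $\cA$ is $\eps$-PAC stable.

\begin{definition}
The \emph{tie strength} $\kappa(\cD)$ is the infimum of $\sum_iu_i^2$ over all positive vectors $\vec u$ such that
\begin{equation}\label{eq:tie}
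\Pr_{S\sim\cD}[i,j\in S]\le u_iu_j\qquad\text{for all }i\ne j.
\end{equation}
\end{definition}
For example, the uniform distribution over all coalitions of size $k$ has $\kappa\le k^2/n$, while the uniform distribution over the three pairs of a triangle has $\kappa=1$. We write $u(S)=\sum_{i\in S}u_i$.

\subsection{Fractional Outcomes}
Given weights $x_U\ge0$ on coalitions, let $x(\cB)=\sum_{U\in\cB}x_U$. The \emph{load} of a player is the total weight of the coalitions that contain her. We obtain our weights from a standard form of Brouwer's theorem.

\begin{lemma}\label{lem:fix}
For each $T\in\cA$, let $c_T>0$ be a cap, and let $h_T$ be a continuous real function on the box $\prod_{U\in\cA}[0,c_U]$. There is a point $x$ in the box such that $x_T>0$ implies $h_T(x)\le1$, and $x_T<c_T$ implies $h_T(x)\ge1$.
\end{lemma}
\begin{proof}
Take a fixed point of the map whose coordinate $T$ is the point of $[0,c_T]$ nearest to $x_T+1-h_T(x)$.
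\end{proof}

A \emph{fan} in a weighted family $\cU$ is a list $A=(A_i)_{i\in N}$, where $A_i\subseteq\cU$ consists of coalitions containing $i$. Its \emph{incidences} are the pairs $(i,U)$ with $U\in A_i$, and a \emph{subfan} is obtained by deleting incidences. The \emph{mass} of a fan and the \emph{crossing} of two fans are
\[
|A|=\sum_ix(A_i),\qquad \cro(A,A')=\sum_ix\{U\in A_i\mid U\in A'_j\text{ for some }j\ne i\}.
\]
The \emph{star} of player $i$ consists of all incidences $(i,U)$ with $i\in U\in\cU$. If $\cU$ is linearly ordered, the \emph{back fan} $B^S$ of $S\in\cU$ consists of all $(i,U)$ such that $i\in S\cap U$ and $U$ is no later than $S$.

\section{PAC Stability under Weak Ties}
We now state our main theorem.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $0<\eps\le\frac12$, every distribution $\cD$ of rank $k$ with
\[
\kappa(\cD)\log k\le\eps^{\,C\min\{k,\,\log(1/\eps)\}}
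\]
is universally $\eps$-stabilizable.
\end{theorem}

Informally, a random matching can neutralize a coalition $T$ in two ways. One member of $T$ may almost surely get something at least as good; or many members may each have a small chance of doing so. We construct weights that protect nearly every $T$ in one of these ways. Allowing the second way keeps the weights of large coalitions low enough to be rounded. We begin with the rounding step.

\subsection{Rounding a Fractional Outcome}
The next lemma says that if crossings are small, different players can be served almost independently.

\begin{lemma}\label{lem:round}
Let $0<\eta\le\frac12$, $\Lambda\ge1$,
\[
K=16\Lambda\eta^{-2}(2/\eta)^{\min\{k,\,2\Lambda+2\}},
\]
and $0<\zeta\le K^{-7}$. Let $\cU$ be a linearly ordered, weighted family of sets of sizes between $2$ and $k$, with all loads at most $1-\eta$. Let $\cT$ be a collection of fans that includes all stars and back fans, such that $|A|\le\Lambda$ and $\cro(A,A')\le\zeta$ for all $A,A'\in\cT$ (possibly equal). Then there is a random matching $M\subseteq\cU$ such that
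\begin{enumerate}
\item[(a)] $(1-K^7\zeta)x_U\le\Pr[U\in M]\le x_U$ for every $U\in\cU$;
\item[(b)] $\Pr[M\cap\bigcup_iA_i=\emptyset]\le\prod_i(1-x(A_i))+K^7\zeta$ for every $A\in\cT$.
\end{enumerate}
\end{lemma}
\begin{proof}
We maintain a number $W_I$, initially $1$, for each non-empty set $I$ of players, and process $\cU$ in order. At the step of $V$, let $q_V=x_VW_V$ if $W_V\le K$, and $q_V=0$ otherwise. With probability $q_V$, add $V$ to $M$ and set $W_I=0$ for every $I$ meeting $V$. Otherwise, divide these $W_I$ by $1-q_V$. Since $x_V\le\cro(B^V,B^V)\le\zeta$, we have $q_V\le Kx_V\le\frac12$.

If $\one_V$ indicates that $V$ is chosen, this step changes $W_I$, for $I$ meeting $V$, by
\begin{equation}\label{eq:inc}
-W_I\,(\one_V-q_V)/(1-q_V).
\end{equation}
Hence each $W_I$ is a martingale. It is non-decreasing until $M$ covers a member of $I$, and zero afterwards; in particular, $M$ is a matching. While $W_I>0$, every non-empty $J\subsetneq I$ satisfies $W_J\le W_I\le W_JW_{I\setminus J}$.

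For $I\subseteq U\in\cU$, let $Z_{U,I}$ be $W_I$ stopped when it first exceeds $K$, or just before the step of $U$, whichever comes first. This is a martingale with mean $1$ and values in $[0,2K]$. We say that $U$ \emph{overflows} when $Z_{U,U}$ exceeds $K$. In that case $q_U=0$; otherwise, $q_U=x_UZ_{U,U}$.

\smallskip\noindent\emph{A variance bound.}
For a subfan $A$ of a member of $\cT$, let $H_A$ be the final value of $\sum_i\sum_{U\in A_i}x_UZ_{U,U\setminus\{i\}}$. Its mean is $|A|$. Consider two incidences $(i,U)$ and $(i',U')$ of $A$.

Suppose that $U\setminus\{i\}$ and $U'\setminus\{i'\}$ are disjoint. The two martingales move together only at coalitions $V$ that precede $U$ and $U'$ and meet both of these sets. Such coalitions weigh at most $\cro(B^U,B^{U'})\le\zeta$ in total. By \eqref{eq:inc}, each contributes at most $2K^3x_V$ to the covariance, which is therefore at most $2K^3\zeta$.

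If the two sets intersect, we bound the covariance by $2K$. For fixed $(i,U)$, the incidences $(i',U')$ of this kind with $U'$ no later than $U$ weigh at most $\cro(A,B^U)\le\zeta$. Thus
\begin{equation}\label{eq:var}
\Var H_A\le2K^3\zeta|A|^2+4K\zeta|A|\le K^4\zeta|A|.
\end{equation}

\smallskip\noindent\emph{Overflow is rare.}
Fix $S\in\cU$. For $i\in S$, let $H_i$ be $H_A$ for the subfan of $B^S$ at player $i$. Apply Chebyshev's inequality and \eqref{eq:var} to each $H_i$ and to their sum. Except with probability $5\Lambda K^4\zeta/\eta^2\le K^5\zeta/2$, we have
\begin{equation}\label{eq:good}
H_i\le1-\eta/2\ \text{ for all }i\in S,\qquad \sum_{i\in S}H_i\le\Lambda+1.
\end{equation}
While $i$ is uncovered, rejecting a coalition $V\ni i$ decreases $1/W_{\{i\}}$ by $q_V/W_{\{i\}}$. If $q_V>0$, then $0<W_{V\setminus\{i\}}\le W_V\le K$, so this decrease is at most $x_VW_{V\setminus\{i\}}=x_VZ_{V,V\setminus\{i\}}$. Consequently, up to the step of $S$ and while $W_S>0$, we have $1/W_{\{i\}}\ge1-H_i$ for all $i\in S$. Under \eqref{eq:good}, this gives
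\[
W_S\le\prod_{i\in S}(1-H_i)^{-1}\le(2/\eta)^{\min\{k,\,2\Lambda+2\}}\le K,
\]
because $(1-h)^{-1}\le(2/\eta)^{\min\{1,2h\}}$ for $0\le h\le1-\eta/2$, by convexity of $-\ln(1-h)$. So $S$ overflows with probability at most $K^5\zeta/2$, and
\begin{equation}\label{eq:over}
\E\big[Z_{S,S}\cdot\one[S\text{ overflows}]\big]\le K^6\zeta .
\end{equation}
Since $\Pr[S\in M]=\E q_S$, this proves (a).

\smallskip\noindent\emph{Near independence.}
Fix $A\in\cT$, and delete from it the coalitions that lie in two different $A_i$. This removes mass at most $\cro(A,A)\le\zeta$, so the product in (b) grows by at most $\zeta$.

Let $\xi_U$ be the martingale that equals $x_UZ_{U,U}$ until the step of $U$, and then becomes $\one_U$, unless $U$ has overflowed, in which case it stays unchanged. Put
\[
X_i=\sum_{U\in A_i}\xi_U,\qquad Y_i=(1-X_i)_+,\qquad\Phi=\prod_iY_i .
\]
Initially $\Phi=\prod_i(1-x(A_i))$. At the end, $X_i=|M\cap A_i|+O_i$, where $O_i$ is the contribution of the overflowed coalitions. By \eqref{eq:over}, $\sum_i\E O_i\le\Lambda K^6\zeta$. If $M$ misses every $A_i$, then the final value of $\Phi$ is at least $1-\sum_iO_i$. Hence the probability in (b) is at most $\E\Phi_{\rm final}+\Lambda K^6\zeta$.

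Let $\Delta$ denote the change in one step. As all $Y_i$ lie in $[0,1]$, telescoping the product gives
\begin{equation}\label{eq:tel}
\Delta\Phi\le\sum_i\Delta Y_i\prod_{j\ne i}Y_j+\sum_{i<j}|\Delta X_i||\Delta X_j|,
\end{equation}
where the $Y_j$ are evaluated before the step. Each $Y_i$ is a submartingale, so the first sum has expectation at most $\sum_i\E\Delta Y_i$. We have $Y_i=1-X_i+(X_i-1)_+$ and $|M\cap A_i|\le1$. Therefore, over all steps, the first sum contributes at most $\sum_i\E O_i\le\Lambda K^6\zeta$.

For the second sum, let
\[
f_i(V)=\one[V\in A_i]+x\{U\in A_i\mid U\text{ is later than }V\text{ and meets }V\}.
\]
By \eqref{eq:inc}, $|\Delta X_i|\le2Kf_i(V)|\one_V-q_V|$ at the step of $V$. The total expected contribution is thus at most $2K^3\Sigma$, where $\Sigma=\sum_Vx_V\sum_{i\ne j}f_i(V)f_j(V)$.

Let $P$ be the sum of $x_Vx_U$ over intersecting $V\in A_i$ and $U\in A_j$, with $i\ne j$ and $V$ earlier than $U$. Pairs sharing a player other than $i$ contribute at most $\Lambda\zeta$: fix $U$ and use $\cro(A,B^U)\le\zeta$. The remaining pairs have $i\in U$, and also contribute at most $\Lambda\zeta$: fix $V$ and use the crossing of $A$ with the star of $i$. So $P\le2\Lambda\zeta$.

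Now expand $\Sigma$. Products of two indicators vanish, and the terms with one indicator sum to $2P$. The other terms involve $U\in A_i$, $U'\in A_j$, and an earlier $V$ meeting both. These $V$ weigh at most $\zeta$ if $U\cap U'=\emptyset$, and at most $\Lambda$ otherwise. Hence $\Sigma\le2P+\Lambda^2\zeta+2P\Lambda\le9\Lambda^2\zeta$. The total error in (b) is at most
$\zeta+2\Lambda K^6\zeta+18K^3\Lambda^2\zeta\le K^7\zeta$.
\end{proof}

\subsection{Constructing the Fractional Outcome}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a hedonic game. Set $\eta=\eps/4$, $L=\ln(1/\eta)$ and $\Lambda=17L$, take $K$ as in Lemma~\ref{lem:round}, and put
\[
\alpha=\frac{\eta}{20K^7},\qquad\theta=\frac{\alpha^3}{32L^2}.
\]
We have $\log(256L/(\eta\theta))=O(L\min\{k,L\})$. Thus, for a large enough $C$, we can choose $\vec u$ satisfying \eqref{eq:tie} and
\begin{equation}\label{eq:small}
256L\log k\sum_iu_i^2\le\eta\theta .
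\end{equation}

\smallskip\noindent\emph{The weights.}
Call $p_i(U)=u_i/u(U)$ the \emph{share} of $i$ in $U$; the shares in a coalition sum to $1$. For weights $x$ on $\cA$ and $i\in T\in\cA$, define
\[
a_i(T)=x\{U\mid U\ge_iT\},\qquad g_i(T)=\max_{b\ge0}\big(x\{U\mid U\ge_iT,\ p_i(U)\le b\}-\alpha b\big),
\]
and let $g(T)=\sum_{i\in T}g_i(T)$. The maximum is attained at $0$ or at one of the shares, so $g_i(T)$ is non-negative and continuous in $x$. Apply Lemma~\ref{lem:fix} with
\[
c_T=\frac{\theta\,\cD(T)}{u(T)^2},\qquad h_T=\max\Big\{\frac{g(T)}L,\ \max_{i\in T}\frac{a_i(T)}{1-\eta}\Big\},
\]
and let $\cU$ be the support of the resulting $x$. Every $T\in\cU$ has $g(T)\le L$. By considering each player's worst coalition in $\cU$, we see that all loads are at most $1-\eta$.

We will use the following inequality twice. If $\cB\subseteq\cU$ consists of coalitions that contain $i$ with share at most $b$, then
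\begin{equation}\label{eq:quad}
\sum_{T\in\cB}x_Tg_i(T)\ge\tfrac12\big(x(\cB)-\alpha b\big)_+^2 .
\end{equation}
Indeed, list $\cB$ from best to worst for $i$. If $z$ is the total weight up to and including $T$, then $g_i(T)\ge(z-\alpha b)_+$. So the sum is at least $\int_0^{x(\cB)}(z-\alpha b)_+\,dz$.

\smallskip\noindent\emph{Few coalitions reach their cap.}
Let $\cC=\{T\mid x_T=c_T\}$; we claim that $\cD(\cC)\le\eta$. For an integer power of two $\sigma$, let $\cC_\sigma$ consist of the $T\in\cC$ with $\sigma\le u(T)<2\sigma$, and assume it is non-empty. Write $X=x(\cC_\sigma)$, and let $y_i$ be the load that $\cC_\sigma$ puts on $i$. Summing \eqref{eq:quad} over players, with $b=u_i/\sigma$, gives
\[
\sum_i(y_i-\alpha u_i/\sigma)_+^2\le2LX.
\]
Let $N_\sigma=\{i\mid\sigma/(2k)\le u_i<2\sigma\}$ and $\kappa_\sigma=\sum_{i\in N_\sigma}u_i^2$. Each $T\in\cC_\sigma$ has $u(T\cap N_\sigma)\ge\sigma/2$. By Cauchy--Schwarz,
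\[
\frac{\sigma X}2\le\sum_{i\in N_\sigma}u_iy_i\le\frac{\alpha\kappa_\sigma}\sigma+\sqrt{2LX\kappa_\sigma}.
\]
Thus $z=\sigma^2X/\kappa_\sigma$ satisfies $z/2\le\alpha+\sqrt{2Lz}$, which forces $z\le16L$. It follows that
$\cD(\cC_\sigma)\le4\sigma^2X/\theta\le64L\kappa_\sigma/\theta$.
Each player lies in at most $\log k+3\le4\log k$ of the sets $N_\sigma$, so the claim follows from \eqref{eq:small}.

\smallskip\noindent\emph{Thin fans.}
Define the \emph{width} of a fan in $\cU$ as $w(A)=\sum_i\max_{U\in A_i}p_i(U)$, where an empty maximum is $0$. The caps and \eqref{eq:tie} imply $\sum_{U\ni i,j}x_U/(p_i(U)p_j(U))\le\theta$ for all $i\ne j$. Hence
\begin{equation}\label{eq:width}
\sum_{i\ne j}x(A_i\cap A'_j)\le\theta\,w(A)w(A').
\end{equation}
A fan is \emph{thin} if it has mass at most $\Lambda$, and its incidences split into a \emph{main part} of width at most $8L/\alpha$ and a \emph{remainder} of mass at most $8\alpha$. Stars and their subfans are thin. For two main parts, the right side of \eqref{eq:width} is at most $2\alpha$.

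We claim that $\cro(A,A')\le20\alpha$ for thin $A$ and $A'$. The remainder of $A$ contributes at most $8\alpha$, and the crossing of the main parts is at most $2\alpha$. What is left is at most $\sum x_Un_U$, summed over the coalitions in the remainder of $A'$, where $n_U$ is the number of incidences of $U$ in the main part of $A$. Since $n_U\le1+n_U(n_U-1)$, inequality \eqref{eq:width} bounds this sum by $8\alpha+2\alpha$.

\smallskip\noindent\emph{An order with thin back fans.}
We order $\cU$ from last to first. It suffices to show that every non-empty $\cB\subseteq\cU$ has a member whose back fan is thin when it is placed last in $\cB$.

Let $y_i(b)=x\{U\in\cB\mid i\in U,\ p_i(U)\le b\}$. Among $0$ and the shares of $i$ in members of $\cB$, let $b_i$ be the largest value with $y_i(b_i)\ge2\alpha b_i$. Call $(i,U)$ \emph{regular} if $p_i(U)\le b_i$. Suppose that $S$ is placed last. Let the main part of $B^S$ consist of those $(i,U)$ for which both $(i,S)$ and $(i,U)$ are regular. Let $\rho(S)$ be its mass, and $\rho'(S)$ the mass of the remainder. By \eqref{eq:quad},
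\[
\sum_{S\in\cB}x_S\rho(S)=\sum_iy_i(b_i)^2\le8\sum_{T\in\cB}x_Tg(T)\le8L\,x(\cB).
\]
If one of $(i,S)$ and $(i,U)$ is irregular, then so is the one with the larger share. An irregular $(i,U)$ has $y_i(p_i(U))<2\alpha p_i(U)$, so
\[
\sum_{S\in\cB}x_S\rho'(S)\le2\sum_{U\in\cB}x_U\sum_{i\in U}2\alpha p_i(U)=4\alpha\,x(\cB).
\]
By averaging, some $S\in\cB$ has $\rho(S)/(16L)+\rho'(S)/(8\alpha)\le1$. Its main part has width at most $\rho(S)/(2\alpha)\le8L/\alpha$, and $|B^S|\le16L+8\alpha\le\Lambda$. So $B^S$ is thin.

\smallskip\noindent\emph{Conclusion.}
Apply Lemma~\ref{lem:round} to the collection of thin fans, with $\zeta=20\alpha$; note that $K^7\zeta=\eta$. Let $T\in\cA\setminus\cC$, so that $h_T\ge1$. We find a thin fan $A$ with $\prod_i(1-x(A_i))\le\eta$, all of whose incidences $(i,U)$ have $i\in T$ and $U\ge_iT$.

If $a_i(T)\ge1-\eta$ for some $i\in T$, a subfan of the star of $i$ will do. Otherwise $g(T)\ge L$. For $i\in T$, let $A_i\subseteq\cU$ be a family attaining the maximum in $g_i(T)$. Then $g_i(T)\le x(A_i)\le1$, and the shares of $i$ in $A_i$ are at most $x(A_i)/\alpha$. Keep a minimal set of players for which the total mass is at least $L$. The resulting fan has mass at most $L+1$ and width at most $(L+1)/\alpha$, and its product is at most $e^{-L}=\eta$.

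In both cases, $T$ blocks $M$ with probability at most $2\eta$, by Lemma~\ref{lem:round}(b). The expected blocking probability of $M$ is therefore at most $2\eta+\cD(\cC)\le3\eta<\eps$, and some realization of $M$ is $\eps$-PAC stable.
\end{proof}

\subsection{The Condition Is Sharp}
The factor $\log k$ arose from summing over scales. The next theorem shows that it cannot be avoided: every scale can carry its own instability.

\begin{theorem}\label{thm:tight}
For every $k\ge2$ and $t>0$, there are a hedonic game and a distribution $\cD$ of rank $k$ with $\kappa(\cD)\le t$, such that every partition is blocked with probability at least $\min\{\frac13,\frac1{20}t\log k\}$.
\end{theorem}
\begin{proof}
Suppose first that $k\ge17$. Let $R$ be the largest integer with $16^R+1\le k$, so that $\log k\le8R$. For $r=1,\dots,R$, take a projective plane of order $q_r=16^r$. Its point--line incidence graph is $(q_r+1)$-regular and bipartite, so it has a proper edge coloring with $q_r+1$ colors. Let each point rank its lines by color. Every line then receives each rank exactly once.

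The player set is the product of the $R$ point sets. Fixing all coordinates except the $r$-th gives a copy of the $r$-th plane, whose lines we call \emph{lines of type $r$}. There are $n$ lines of each type; let $\cD$ be uniform over all $Rn$ lines. Two players share at most one line, so $\kappa(\cD)\le1/R\le8/\log k$. Players prefer lines of higher type, and compare lines of the same type by rank. They prefer all their lines to being alone, and being alone to every other coalition.

Fix a partition, and draw a random line $T$ of type $r$. It can fail to block for two reasons. First, a member of $T$ may belong to a formed line of type $r$ that she weakly prefers. Each copy of the plane contains at most one formed line, which accounts for itself and $0+1+\dots+q_r$ other lines, out of $q_r^2+q_r+1$. This event thus has probability less than $0.51$. Second, a member of $T$ may belong to a formed line of higher type. Formed lines of type $s$ cover at most a $1/q_s$ fraction of the players, so this has probability at most $(q_r+1)\sum_{s>r}1/q_s<0.08$. Hence every partition is blocked with probability at least $\frac25$.

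For $k\le16$, use three players with cyclic preferences over pairs; this gives $\kappa=1$ and blocking probability at least $\frac13$. Finally, suppose that we sample from either distribution with probability $\lambda$, and output a singleton otherwise. This multiplies the tie strength and our lower bound by $\lambda$. Take $\lambda=\min\{1,t\log k/8\}$ in the first case, and $\lambda=\min\{1,t\}$ in the second.
\end{proof}

\section{Forests of Strong Ties}
Communities usually contain some strong ties, such as families or chains of command. We now allow these. Given a graph $F$ on $N$, say that $i$ and $j$ are \emph{$F$-separated in $S$} if both belong to $S$, but to different components of the induced graph $F[S]$. Define $\kappa_F(\cD)$ like $\kappa(\cD)$, with \eqref{eq:tie} replaced by
\[
\Pr_{S\sim\cD}[i\text{ and }j\text{ are }F\text{-separated in }S]\le u_iu_j .
\]
If $F$ has no edges, then $\kappa_F=\kappa$. If all sampled coalitions are connected in $F$, then $\kappa_F=0$.

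\begin{theorem}\label{thm:forest}
For every $k$ and $0<\eps\le\frac12$, there is $\kappa_0(k,\eps)>0$ with the following property. If $\cD$ has rank $k$ and $\kappa_F(\cD)<\kappa_0(k,\eps)$ for some forest $F$, then $\cD$ is universally $\eps$-stabilizable. Conversely, if $F$ has a cycle of length $\ell$, then there are a game and a distribution of rank $\ell$ with $\kappa_F=0$, for which every partition is blocked with probability at least $\frac13$.
\end{theorem}

The proof rests on a second rounding lemma. We cut the forest into bounded pieces, decide in advance how each piece is divided, and treat the resulting parts as new players with weak ties.

\begin{lemma}\label{lem:forest}
For every $k$ and $0<\eta\le\frac18$, there is $\theta>0$ with the following property. Let $F$ be a forest, and let $x$ be weights on coalitions of size at most $k$, with loads at most $1$. Suppose that, for all $i\ne j$, the coalitions in which $i$ and $j$ are $F$-separated weigh at most $\theta$. Then some random matching contains each $U$ with probability at least $(1-7\eta)x_U$.
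\end{lemma}
\begin{proof}
Let $R=\lceil k/\eta\rceil$ and $\beta_0=1$. For $r=1,\dots,R$ in turn, put $\Delta_r=\lceil(1+k/\beta_{r-1})^R\rceil$ and $\Gamma_r=(2^{\Delta_r}/\eta)^k$. Then choose $\beta_r\in(0,\beta_{r-1})$ small enough, in terms of $k$, $\eta$ and $\Delta_r$, for the three inequalities marked $(\dagger)$ below. Set $\theta=\beta_R$.

\smallskip\noindent\emph{Cutting the forest.}
Root every tree of $F$. The \emph{weight} of an edge is the total weight of the coalitions containing both its ends, and its \emph{depth} is that of its lower end. Choose $r\in\{1,\dots,R\}$ and a residue $a$ modulo $R$ uniformly at random. Discard every coalition that contains an edge with weight in $(\beta_r,\beta_{r-1}]$ or with depth congruent to $a$. Each coalition is discarded with probability at most $2k/R\le2\eta$. Now fix $r$ and $a$, consider only the surviving coalitions, and write $\beta,\Delta,\Gamma$ for $\beta_r,\Delta_r,\Gamma_r$.

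Let $F'$ consist of the edges with weight above $\beta_{r-1}$ and depth not congruent to $a$; call its components \emph{cells}. A cell has maximum degree at most $k/\beta_{r-1}$ and spans at most $R$ levels, so it has at most $\Delta$ players. Moreover,
\begin{equation}\label{eq:sep}
x\{U\mid i\text{ and }j\text{ are }F'\text{-separated in }U\}\le2\beta\qquad\text{for all }i\ne j.
\end{equation}
Indeed, in such a coalition, either $i$ and $j$ are $F$-separated, or the whole $F$-path between them is present. In the latter case the path has an edge outside $F'$. Since that edge lies in a surviving coalition, its weight is at most $\beta$.

\smallskip\noindent\emph{Dividing the cells.}
The \emph{traces} of a coalition are its non-empty intersections with cells. For a non-empty subset $P$ of a cell, let $y_P$ be the weight of the coalitions that have $P$ as a trace. Each cell has a random family of disjoint subtrees that contains every connected $P$ with probability $y_P$. To construct it, go through the subtrees in order of increasing depth of their top vertex. Assign to $P$ a subset of $[0,1]$ of measure $y_P$, disjoint from the sets of the earlier subtrees meeting $P$. There is room, because all those subtrees contain the top vertex of $P$. A uniform point of $[0,1]$ now determines the family.

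Independently in each cell, \emph{select} this family with probability $1-\eta$; otherwise, select a single uniformly random non-empty subset of the cell. Let $s_P$ be the probability that $P$ is selected. Then $s_P\ge\eta2^{-\Delta}$. Also, $s_P\ge(1-\eta)y_P$; for disconnected $P$, this holds because \eqref{eq:sep} gives $y_P\le2\beta\le\eta2^{-\Delta}$ $(\dagger)$. Put
\[
x'_U=(1-\eta)^3x_U\prod_{P\text{ a trace of }U}\frac{\one[P\text{ is selected}]}{s_P}.
\]
Then $\E x'_U=(1-\eta)^3x_U$ and $x'_U\le\Gamma x_U$.

View the selected sets as new players, and each coalition as the set of its traces. Conditioned on being selected, $P$ has expected $x'$-load at most $(1-\eta)^2$. Two terms of this load are independent, unless their coalitions meet a second common cell. For a given coalition, the coalitions that do so with it weigh at most $2k\Delta\beta$, by \eqref{eq:sep}. So the load has variance at most $2k\Delta\Gamma^2\beta$, and exceeds $1-\eta$ with probability at most $8k\Delta\Gamma^2\beta/\eta^2$. Let $x''_U=0$ if some trace of $U$ has load above $1-\eta$, and $x''_U=x'_U$ otherwise. Then
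\[
\E x''_U\ge\big((1-\eta)^3-8k^2\Delta\Gamma^3\beta/\eta^2\big)x_U\ge(1-4\eta)x_U.\tag{$\dagger$}
\]

\smallskip\noindent\emph{Matching the new players.}
Apply Lemma~\ref{lem:round}, with any order, to the coalitions that have $x''_U>0$ and at least two traces. Take $\Lambda=k$, and let $\cT$ consist of the fans with at most $k$ non-empty coordinates. By \eqref{eq:sep}, all crossings are at most $\zeta=2k^2\Gamma\beta\le\eta K^{-7}$ $(\dagger)$. Each of these coalitions is thus chosen with probability between $(1-\eta)x''_U$ and $x''_U$. Finally, add every coalition $U$ that has a single trace, has $x''_U>0$, and is still uncovered. By the load bound, such a coalition is uncovered with probability at least $x''_U$. Overall, each $U$ is chosen with probability at least $(1-2\eta)(1-4\eta)(1-\eta)x_U\ge(1-7\eta)x_U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
Let $\eta=\eps/16$, take $\theta$ from Lemma~\ref{lem:forest}, and set $\kappa_0=\eps\theta/(2k)$. Let $\vec u$ witness $\kappa_F(\cD)<\kappa_0$. Apply Lemma~\ref{lem:fix} with $c_T=\theta\cD(T)/u(T)^2$ and $h_T=\max_{i\in T}x\{U\mid U\ge_iT\}$. All loads are at most $1$. Since $u(T)^2\ge u_iu_j$ for $i,j\in T$, the hypothesis of Lemma~\ref{lem:forest} holds.

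The coalitions that reach their cap have total probability at most
\[
\frac1\theta\sum_Tx_Tu(T)^2\le\frac k\theta\sum_Tx_T\sum_{i\in T}u_i^2\le\frac k\theta\sum_iu_i^2<\frac\eps2 .
\]
Every other $T\in\cA$ has a member $i$ with $x\{U\mid U\ge_iT\}=1$. A matching contains at most one of these coalitions, so the random matching contains one with probability at least $1-7\eta$. Its expected blocking probability is thus less than $\eps/2+7\eta<\eps$.

For the converse, we use the classical cyclic example. Split the cycle into three non-empty paths $P_1,P_2,P_3$, and let $\cD$ be uniform over the sets $S_a=P_a\cup P_{a+1}$, with indices modulo $3$. Members of $P_a$ rank $S_a$ first, $S_{a-1}$ second, and being alone third. At most one $S_a$ is formed. If $S_a$ is formed, then $S_{a+1}$ blocks; if none is, all three block.
\end{proof}

\section{Networks of Large Average Degree}
We next show that weak ties arise naturally on networks, even very irregular ones. Let $\gamma(\cD)$ be the maximum, over all families of disjoint pairs of players, of the expected number of these pairs contained in $S\sim\cD$.

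\begin{lemma}\label{lem:gamma}
If $\cD$ has rank $k$, then $\kappa(\cD)\le\sqrt{8k\gamma(\cD)}$.
\end{lemma}
\begin{proof}
Scan the pairs in decreasing order of $\Pr[i,j\in S]$, keeping each pair that is disjoint from those already kept. Let $c_i$ be the probability of the kept pair containing $i$, or $0$ if there is none. Then $\sum_ic_i\le2\gamma(\cD)$ and $\Pr[i,j\in S]\le\max\{c_i,c_j\}$. For $\lambda>0$, put $u_i^2=\lambda c_i+\Pr[i\in S]/\lambda$. If $c_i\ge c_j$, then $\Pr[i,j\in S]^2\le c_i\Pr[j\in S]\le u_i^2u_j^2$. Zero entries of $\vec u$ can be raised by an arbitrarily small amount, so $\kappa(\cD)\le2\lambda\gamma(\cD)+k/\lambda$. Now optimize over $\lambda$.
\end{proof}

\begin{remark}[Coalitions formed by recruitment]
Suppose that a coalition starts from an arbitrary player and grows one member at a time, to size at most $k$. Suppose also that, given the history, no player is the next recruit with probability above $1/d$. Then $\gamma\le\binom k2/d$, so $\kappa\le2\sqrt{k^3/d}$. For $k\le d^{1/4}$, Theorem~\ref{thm:main} therefore gives a blocking probability that vanishes as $d$ grows.
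\end{remark}

If we simply count connected coalitions, a large \emph{average} degree is enough.

\begin{theorem}\label{thm:degree}
There is an absolute constant $c>0$ such that the following holds for all large $d$. Every hedonic game on a network of average degree $d$ has an individually rational partition into connected coalitions which, for every $s\le\frac14\log d$, is blocked by at most a $2^{-c\sqrt{\log d}}$ fraction of the connected coalitions of size $s$.

On the other hand, there are games on networks with $d\to\infty$, and sizes $s\le5\log d$, for which every partition is blocked by at least a $\frac13-o(1)$ fraction of the connected coalitions of size $s$.
\end{theorem}
\begin{proof}
Let $k=\lfloor\frac14\log d\rfloor$ and $2\le s\le k$; we may assume that $d\ge2k^2$. Let $m_s$ be the number of connected sets of size $s$. Counting a vertex together with $s-1$ of its neighbors, and using convexity,
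\begin{equation}\label{eq:ms}
m_s\ge\frac1s\sum_v\binom{\deg v}{s-1}\ge\frac ns\Big(\frac ds\Big)^{s-1}.
\end{equation}
Write $\partial Q$ for the number of vertices outside $Q$ with a neighbor in $Q$. A vertex $j$ lies in at most $\binom{f+b-1}{b-1}$ connected sets $Q$ with $|Q|=b$ and $\partial Q\le f$ (cf.\ Fomin and Villanger 2012). To see this, grow $Q$ from $j$, always asking whether the least unexamined neighbor of the current set belongs to $Q$. There are $b-1$ positive answers and at most $f$ negative ones, and the positions of the positive answers determine $Q$.

Fix a family of disjoint pairs. We count the ways to choose a connected set $S$ of size $s$, together with one of these pairs inside it. Deleting an edge of a spanning tree splits $S$ into connected sets $P\ni i$ and $Q\ni j$, where $\{i,j\}$ is the pair; name them so that $f=\partial P\ge\partial Q$. The pair $(P,i)$ determines $j$ and $b=|Q|$, and leaves at most $\binom{f+b-1}{b-1}$ choices for $Q$.

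If $f\ge d/s$, then $f\ge2s$, and
\[
\binom{f+b-1}{b-1}=\binom fb\cdot\frac bf\prod_{t=1}^{b-1}\frac{f+t}{f-t}\le\binom fb\frac{s^23^s}d .
\]
Adding any $b$ neighbors to $P$ gives a connected set of size $s$, and each such set arises from at most $s2^s$ pairs $(P,i)$. This case therefore contributes at most $s^36^sm_s/d$.

If $f<d/s$, choose $i$ and $|P|$, and apply the counting bound to both $P$ and $Q$. This gives at most $ns(2d/s)^{s-2}$ choices, which is at most $s^32^sm_s/d$ by \eqref{eq:ms}.

Let $\cD$ draw $s$ uniformly from $\{2,\dots,k\}$, and then a uniform connected set of size $s$. We have shown that $\gamma(\cD)\le2k^36^k/d$. Since $6^k\le d^{0.65}$, Lemma~\ref{lem:gamma} gives $\kappa(\cD)\log k\le d^{-1/6}$ for large $d$. Theorem~\ref{thm:main} thus applies with $\eps=2^{-\sqrt{\log d/(6C)}}$. For each size, the blocking fraction is at most $k\eps$, which proves the first statement.

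For the second, take a triangle of \emph{hubs} $1,2,3$, attach $h$ leaves to each hub, and add a disjoint clique of size $\lceil h^{2/3}\rceil$. Then $d=(\frac13+o(1))h^{1/3}$. Let $s=\lceil\frac32\log h\rceil$, which is at most $5\log d$ for large $h$. There are $\binom3\ell\binom{\ell h}{s-\ell}$ connected sets of size $s$ with exactly $\ell\ge1$ hubs, and the clique contributes a negligible number. As $2^s/h\to\infty$ and $s(3/2)^s/h\to0$, almost all connected sets of size $s$ have exactly two hubs.

Make these sets attractive, and all other non-singletons worse than being alone. Let hub $a$ prefer sets with hubs $\{a,a+1\}$ to sets with hubs $\{a-1,a\}$, with indices modulo $3$. A partition contains at most one attractive set. If it contains none, all of them block. If it contains one, with hubs $\{a-1,a\}$, then every attractive set with hubs $\{a,a+1\}$ that avoids its leaves blocks. These form a $\frac13-O(s^2/h)$ fraction of the attractive sets.
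\end{proof}

\section{Inferring Stable Outcomes from Data}
So far, the game and the distribution were known. Suppose now that we only see $m$ independent samples from $\cD$, and that each player ranks her sampled coalitions together with the option of being alone. Consider the following algorithm.
\begin{enumerate}
\item Keep the sampled coalitions that are attractive.
\item Among all matchings of these coalitions, return one that is blocked by the fewest samples, counted with multiplicity.
\end{enumerate}
The algorithm uses no numerical utilities. It also needs no knowledge of the network, the forest of strong ties, or the tie strength.

\begin{theorem}\label{thm:learn}
There is an absolute constant $C'$ such that, for every hedonic game, every distribution $\cD$ of rank $k$, and all $\eps,\delta\in(0,\frac12]$, the algorithm returns an $\eps$-PAC stable partition with probability at least $1-\delta$ in each of the following cases:
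\begin{enumerate}
\item[(i)] $\kappa(\cD)\log k\le\eps^{\,C'\min\{k,\,\log(1/\eps)\}}$ and $m\ge C'\frac{n^2}\eps\log\frac n\delta$;
\item[(ii)] $\kappa_F(\cD)<\kappa_0/3$ for some forest $F$, where $\kappa_0=\kappa_0(k,\eps/2)$, and $m\ge C'n\big(\frac1{\kappa_0}+\frac1\eps\big)\log\frac n\delta$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\widehat\cD$ be the empirical distribution; in case (i), let $F$ have no edges. By the Chernoff bound, an event of probability $p$ has empirical frequency above $2p+\tau$ with probability at most $e^{-\tau m/3}$. Apply this to the $\binom n2$ events that a pair is $F$-separated. Since $\sqrt{(2u_i^2+\tau)(2u_j^2+\tau)}\ge2u_iu_j+\tau$, we get
\[
\kappa_F(\widehat\cD)\le2\kappa_F(\cD)+n\tau
\]
with probability at least $1-n^2e^{-\tau m/3}$.

In case (ii), take $\tau=\kappa_0/(3n)$, so that $\kappa_F(\widehat\cD)<\kappa_0$. In case (i), we may assume that $\Pr[|S|\ge2]\ge\eps$, as otherwise every possible output is $\eps$-PAC stable. Every $\vec u$ satisfying \eqref{eq:tie} then has $\eps\le\sum_{i<j}u_iu_j\le n\sum_iu_i^2$. So $\kappa(\cD)\ge\eps/n$, and taking $\tau=\eps/n^2$ gives $\kappa(\widehat\cD)\le3\kappa(\cD)$.

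For large $C'$, Theorem~\ref{thm:forest} or Theorem~\ref{thm:main} now shows that $\widehat\cD$ is universally $\frac\eps2$-stabilizable, with probability at least $1-\delta/2$. In that event, the output is blocked by fewer than $\eps m/2$ samples. A fixed partition that is not $\eps$-PAC stable has this property with probability at most $e^{-\eps m/8}$. A union bound over the at most $n^n$ partitions completes the proof.
\end{proof}

\subsection{The Complexity of Finding the Partition}
On forests, PAC stable outcomes can be found in time polynomial in $n$ and $1/\eps$ (Igarashi, Sliwinski, and Zick 2019). This is unlikely to extend to weak ties.

Suppose that each vertex of a hypergraph strictly ranks its edges. A matching is \emph{stable} if every edge $f$ has a vertex that is matched to $f$ or to an edge it prefers. Cs\'aji (2026) proves that finding a stable matching is PPAD-complete when edges have size at most three and the incidence matrix is totally unimodular.

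\begin{theorem}\label{thm:hard}
Fix any constant $a\ge4C+1$. Given a distribution of rank $4$ with $\kappa\le\eps^a$, the players' preferences, and $1/\eps$ in unary, it is PPAD-hard to find an $\eps$-PAC stable partition, although one exists by Theorem~\ref{thm:main}.
\end{theorem}
\begin{proof}
Take an instance of Cs\'aji's problem, and add a private vertex to each edge. This preserves total unimodularity and the stable matchings. Suppose that there are now $v$ vertices and $e$ edges; set $\eps=(2e)^{-5}$ and $h=\lceil v/\eps^a\rceil$. Create $h$ players for each vertex.

A coalition of \emph{type} $f$ has one player for each vertex of the edge $f$. Players rank these coalitions by type, as their vertex does. They prefer all of them to being alone, and being alone to anything else. Let $\cD$ draw a uniform edge, and then a uniform coalition of that type. Then $\kappa(\cD)\le vh/h^2\le\eps^a$.

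Given an $\eps$-PAC stable partition, let $x_f$ be the number of its parts of type $f$, divided by $h$. This is a fractional matching. A random coalition of type $f$ blocks with probability
\[
\prod_{w\in f}\big(1-x\{g\mid g\ge_wf\}\big)<e\eps\le(2e)^{-4}.
\]
Hence $x\{g\mid g\ge_wf\}>1-1/(2e)$ for some $w\in f$. By total unimodularity, we can write $x$ in polynomial time as a convex combination of matchings. A random matching from this combination violates stability at any given edge with probability less than $1/(2e)$. So one of these matchings is stable, and we find it by checking each.
\end{proof}

\section{Conclusions and Future Work}
Probably stable communities exist far beyond forests, with no assumption on preferences. It is enough that ties be weak or, for coalitions of bounded size, that the strong ones follow a forest. The condition $\kappa\log k\to0$ is exact, and it holds for small connected coalitions on every network of large average degree.

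Several questions remain. Our two bounds on $\eps^*(t,k)$ agree on when it vanishes but not on how fast; we do not know whether the true rate is polynomial in $t\log k$. Theorem~\ref{thm:forest} requires bounded coalition sizes, and its constant is extremely small; it would be interesting to know whether $\kappa_F\log k\to0$ suffices. Finally, our hardness result uses a polynomially small error. For applications, one would like to identify the networks on which a fixed small error can be reached efficiently.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Aharoni, R., and Fleiner, T. 2003. On a lemma of Scarf. \emph{J. Combin. Theory Ser. B} 87:72--80.

Boros, E.; Gurvich, V.; and Vasin, A. 1997. Stable families of coalitions and normal hypergraphs. \emph{Math. Social Sciences} 34:107--123.

Cs\'aji, G. 2026. Finding integral stable matchings is PPAD-complete: Unimodular hypergraphs, network $b$-matchings, and kernels in perfect graphs. arXiv:2611.28976.

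Demange, G. 2004. On group stability in hierarchies and networks. \emph{J. Political Economy} 112:754--778.

Fioravanti, S.; Flammini, M.; Kodric, B.; and Varricchio, G. 2023a. PAC learning and stabilizing hedonic games: Towards a unifying approach. In \emph{AAAI}. arXiv:2301.13756.

Fioravanti, S.; Flammini, M.; Kodric, B.; and Varricchio, G. 2023b. $\eps$-fractional core stability in hedonic games. In \emph{NeurIPS}. arXiv:2311.11101.

Fomin, F. V., and Villanger, Y. 2012. Treewidth computation and extremal combinatorics. \emph{Combinatorica} 32:289--308.

Igarashi, A.; Sliwinski, J.; and Zick, Y. 2019. Forming probably stable communities with limited interactions. In \emph{AAAI}. arXiv:1811.04616.

Jha, T., and Zick, Y. 2020. A learning framework for distribution-based game-theoretic solution concepts. In \emph{EC}. arXiv:1903.08322.

Kahn, J. 1996. A linear programming perspective on the Frankl--R\"odl--Pippenger theorem. \emph{Random Structures \& Algorithms} 8:149--157.

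Kovalenkov, A., and Wooders, M. 2003. Approximate cores of games and economies with clubs. \emph{J. Economic Theory} 110:87--120.

Martinsson, A. 2025. Triangle-free $d$-degenerate graphs have small fractional chromatic number. arXiv:2501.18238.

Nguyen, T., and Vohra, R. 2018. Near-feasible stable matchings with couples. \emph{American Economic Review} 108:3154--3169.

Pippenger, N., and Spencer, J. 1989. Asymptotic behavior of the chromatic index for hypergraphs. \emph{J. Combin. Theory Ser. A} 51:24--42.

Scarf, H. E. 1967. The core of an $N$ person game. \emph{Econometrica} 35:50--69.

Shubik, M., and Wooders, M. H. 1983. Approximate cores of replica games and economies, Part I. \emph{Math. Social Sciences} 6:27--48.

Sliwinski, J., and Zick, Y. 2017. Learning hedonic games. In \emph{IJCAI}.
\par\endgroup

\end{document}
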